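\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[margin=1in,footskip=0.5in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{parskip}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Algorithmic collusion with endogenous exploration:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Conjeaud's theorem that, when two players choose the exploration rates of Q-learning algorithms playing a social dilemma for them, both earn strictly more than the competitive payoff in every Nash equilibrium. The original proof works out the long-run behavior of the algorithms, separately for an exploring and a greedy opponent. I replace this analysis with one deterministic inequality, valid against any sequence of opposing actions and obtained by summing the Q-values of a greedy algorithm. I also make explicit two hypotheses that the original proof uses but its statement omits, and show by examples that neither can be dropped.
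\end{abstract}

\section{Introduction}
Firms that hand their pricing over to learning algorithms still decide how these algorithms are tuned. One might hope that competition in tuning restores competitive outcomes. Conjeaud (2023) \cite{conjeaud} shows that it does not when the parameter chosen is the exploration rate of a Q-learning algorithm. In a broad class of social dilemmas, every equilibrium choice of rates gives both players more than the competitive payoff.
\medbreak
His argument is that a player can always switch to the \textit{greedy} algorithm, which never explores. To evaluate this deviation, he determines how play unfolds in the long run. Against an exploring opponent, he shows that the greedy algorithm gets locked into the competitive action, and then that the opponent learns to best respond. Against a greedy opponent, he runs a separate case analysis on the limit of the second highest Q-value.
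\medbreak
This paper keeps the deviation and removes the long-run analysis. Measure Q-values in units of per-period payoff. Since the sum of the Q-values stays bounded, the average payoff of a greedy algorithm is asymptotically the average of its \textit{highest} Q-value. That value never falls below the competitive payoff, and it exceeds it by a fixed margin just after the opponent plays the most cooperative action. It only remains to note that the opponent plays this action with positive expected frequency. The proof takes less than a page, and the only limit theorem it uses is the law of large numbers for independent coin tosses.
\medbreak
Read literally, the statement in \cite{conjeaud} has counterexamples, so I prove it under the hypotheses that its own proof uses. Two of these need to be spelled out. First, the payoff of the competitive action must not be constant in the opponent's action. This holds in all the applications of \cite{conjeaud}, and without it I obtain the weak inequality. Second, the lower bound on the initial Q-value of an action must be computed from that action's own payoffs.
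\medbreak
Section \ref{sec: lit} discusses earlier work and Section \ref{sec: model} sets out the model. Section \ref{sec: eq} contains the theorem and its entire proof, and Section \ref{sec: conclusion} closes the paper. The appendices give the counterexamples and a short proof that an equilibrium exists.

\section{Related literature}\label{sec: lit}
Calvano et al.\ (2020) \cite{calvano} documented supra-competitive pricing by Q-learning algorithms in simulations. For algorithms without memory, Asker et al.\ (2022) \cite{asker} and Banchio and Mantegazza (2022) \cite{banchio} trace the phenomenon to the fact that only the action played is updated. Xu and Zhao (2024) \cite{xu} show that two greedy algorithms can be absorbed at any symmetric profile of a Bertrand-style game, while only the competitive one is stochastically stable. Games in which the players choose parameters of their algorithms are studied numerically by Compte (2023) \cite{compte} and Carissimo et al.\ (2025) \cite{carissimo}.
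\medbreak
The closest work is Conjeaud (2023) \cite{conjeaud}, which to my knowledge contains the only earlier proof of the theorem. I take from it the deviation to the greedy policy, and the remark that two greedy algorithms cooperate forever with positive probability. The proof of its Proposition 3 also averages the update rule over time, one action at a time, to get a weak inequality in one of its cases. What I add is to sum over all actions and to bound the highest Q-value period by period. This gives the strict inequality and treats both kinds of opponent at once.
\medbreak
Related ideas appear in the literature on learning. After rescaling, the greedy algorithm is the payoff assessment rule of Sarin and Vahid (1999) \cite{sarin}, who link that rule to maxmin behavior. Jehiel and Samet (2005) \cite{jehiel} prove that a valuation rule based on sample averages and rare exploration approximately secures the maxmin payoff against any opponent. The fact that the sum of the Q-values records the accumulated prediction errors is used in average-reward reinforcement learning, for instance by Wan et al.\ (2021) \cite{wan}. No result from any of the papers above is invoked below.

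\section{The model}\label{sec: model}
The model and notation follow \cite{conjeaud}. The players are called $A$ and $B$.

\subsection{One-shot game}
The game $G_0$ is symmetric, with actions $\mathcal A=\{a_1,\dots,a_K\}$, $K\ge2$. A player choosing $a$ against $a'$ earns $u(a,a')$. The game belongs to the class $\mathcal G$ if:
\begin{enumerate}
\item $u(a_k,a_k)$ is strictly increasing in $k$;
\item for every $a$, $u(a,a_k)$ is nondecreasing in $k$;
\item $u(a_1,a_1)>u(a,a_1)$ for every $a\neq a_1$.
\end{enumerate}
Thus $a_1$ is the competitive action and $a_K$ the most cooperative one. Write $\overline u$ and $\underline u$ for the largest and smallest payoffs. I call $G_0$ \textit{nondegenerate} if
\begin{equation}\label{eq: N}
u(a_1,a_K)>u(a_1,a_1).
\end{equation}
By assumption 2, this only excludes games in which $u(a_1,\cdot)$ is constant. It holds in the examples of \cite{conjeaud}: a defector gains when the other player cooperates, a bidder prefers winning to tying, and a firm sells more when its rival raises its price.\footnote{Condition \eqref{eq: N} is not listed among the assumptions of \cite{conjeaud}, but it is equivalent to the strict inequality for the greedy player asserted at the end of the proof of Proposition 2 there.}

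\subsection{Q-learning}
\subsubsection*{Update rule}
Fix $\alpha\in(0,1]$ and $\gamma\in[0,1)$. In period $t=0,1,\dots$, the algorithm of $A$ holds a value $Q_t(a)$ for each action. If it plays $x_t$ and the opponent plays $y_t$, it sets
\begin{equation}\label{eq: update}
Q_{t+1}(x_t)=(1-\alpha)Q_t(x_t)+\alpha\Big[u(x_t,y_t)+\gamma\max_a Q_t(a)\Big]
\end{equation}
and leaves its other values unchanged. The algorithm of $B$ does the same with its own values.

\subsubsection*{Exploration policy}
In each period, an algorithm with exploration rate $\varepsilon$ draws a uniformly random action with probability $\varepsilon$. Otherwise it plays an action of highest value, breaking ties at random. Exploration draws are independent across periods and players, and independent of the initial values. The algorithm is \textit{greedy} if $\varepsilon=0$.

\subsubsection*{Initial conditions}
The two initial vectors are drawn from a joint distribution $\mathcal Q$ with full support on $(\prod_a I_a)^2$, where
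\begin{equation}\label{eq: I}
I_a=\Big[\frac{u(a,a_1)}{1-\gamma},\ \frac{M_a}{1-\gamma}\Big],\qquad u(a,a_K)\le M_a\le\overline u.
\end{equation}
Any such numbers $M_a$ will do, which covers the upper endpoints used in \cite{conjeaud}.\footnote{The definition of $I_a$ in \cite{conjeaud} prints the lower endpoint with a minimum over both arguments of $u$. The proofs of its Proposition 1 and Lemma 2 work with $\min_{a'}u(a,a')=u(a,a_1)$, as in \eqref{eq: I}. Appendix \ref{app: examples} shows that the theorem is false with the printed endpoint.}

\subsection{The two-stage game}
In the game $G(G_0)$, the players simultaneously pick rates $\varepsilon_A,\varepsilon_B\in[0,1]$ and let their algorithms play. Player $A$ receives
\[
\Pi_A(\varepsilon_A,\varepsilon_B)=\mathbb E_{\varepsilon_A,\varepsilon_B}\Big[\liminf_{T\to\infty}\frac1T\sum_{t=1}^T u(x_t,y_t)\Big],
\]
and $\Pi_B$ is defined in the same way from $u(y_t,x_t)$.
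\begin{definition}
A profile $(\varepsilon_A,\varepsilon_B)$ is collusive if $\Pi_A(\varepsilon_A,\varepsilon_B)$ and $\Pi_B(\varepsilon_A,\varepsilon_B)$ both strictly exceed $u(a_1,a_1)$.
\end{definition}

\section{Collusion in equilibrium}\label{sec: eq}
\begin{theorem}\label{thm}
Let $G_0\in\mathcal G$. In every Nash equilibrium of $G(G_0)$, each player earns at least $u(a_1,a_1)$. If $G_0$ is nondegenerate, every Nash equilibrium is collusive.
\end{theorem}

Subtracting a constant $c$ from all payoffs and $c/(1-\gamma)$ from all Q-values does not affect play, so I assume from now on that $u(a_1,a_1)=0$. Put
\[
q_t=(1-\gamma)Q_t,\qquad \beta=\alpha(1-\gamma)\in(0,1],\qquad \delta=\min_a u(a,a_K).
\]
For $a\ne a_1$, assumptions 1 and 2 give $u(a,a_K)\ge u(a,a)>0$, and assumption 2 gives $u(a_1,a_K)\ge0$. Hence $\delta\ge0$, and $\delta>0$ if $G_0$ is nondegenerate.
\medbreak
Let $N_T$ be the number of periods $t\in\{0,\dots,T-1\}$ in which $y_t=a_K$. The first step shows that each of these periods is worth a fixed amount to a greedy algorithm.

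\begin{lemma}\label{lem}
If $A$ is greedy, then for all initial values in $\prod_aI_a$, every sequence $(y_t)$ and every $T\ge1$,
\[
\sum_{t=1}^T u(x_t,y_t)\ \ge\ \beta\delta N_T-\frac{K(\overline u-\underline u)}{\beta}.
\]
\end{lemma}
\begin{proof}
Let $m_t=\max_a q_t(a)$. Since $A$ is greedy, $q_t(x_t)=m_t$, and \eqref{eq: update} becomes
\begin{equation}\label{eq: greedy}
q_{t+1}(x_t)=(1-\beta)\,m_t+\beta\,u(x_t,y_t).
\end{equation}
An update thus averages the value of an action with one of that action's payoffs. By \eqref{eq: I} and assumption 2, $q_t(a)$ therefore stays in $[u(a,a_1),\overline u]$. In particular $m_t\ge q_t(a_1)\ge0$ for all $t$. If $y_t=a_K$, then \eqref{eq: greedy} gives $m_{t+1}\ge q_{t+1}(x_t)\ge\beta\delta$. Consequently
\[
\sum_{t=1}^T m_t\ge\beta\delta N_T.
\]
Now let $S_t=\sum_a q_t(a)$. Only the value of $x_t$ moves in period $t$, so \eqref{eq: greedy} gives $S_{t+1}-S_t=\beta\,[u(x_t,y_t)-m_t]$. Summing over $t$,
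\begin{equation}\label{eq: identity}
\sum_{t=1}^T u(x_t,y_t)=\sum_{t=1}^T m_t+\frac{S_{T+1}-S_1}{\beta}.
\end{equation}
The claim follows because $|S_{T+1}-S_1|\le K(\overline u-\underline u)$.
\end{proof}

The greedy algorithm may well be exploited in some periods. Identity \eqref{eq: identity} makes it unnecessary to track when, because it trades the payoffs for the terms $m_t$, which are never negative. The second step concerns the frequency $f=\liminf_T N_T/T\ge0$.

\begin{proposition}\label{prop: frequency}
For every $\varepsilon_B\in[0,1]$, $\mathbb E_{0,\varepsilon_B}[f]>0$.
\end{proposition}
\begin{proof}
If $\varepsilon_B>0$, then $B$ explores and draws $a_K$ with probability $\varepsilon_B/K$, independently in each period. By the strong law of large numbers, $f\ge\varepsilon_B/K$ almost surely.

If $\varepsilon_B=0$, let $h=u(a_K,a_K)/2>0$, and let $U$ be the set of initial conditions at which both players have
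\[
q_0(a_K)>h>q_0(a)\quad\text{for all }a\ne a_K.
\]
This set is open in $(\prod_aI_a)^2$. It is nonempty, since \eqref{eq: I} allows $q_0(a_K)=2h$ and $q_0(a)=u(a,a_1)\le0$ for $a\neq a_K$. By full support, $\mathcal Q(U)>0$. From $U$, both algorithms play $a_K$ and average its value with the payoff $2h$, which preserves the displayed inequalities. So they play $a_K$ forever, and $f=1$ on $U$.
\end{proof}

\textbf{Proof of Theorem \ref{thm}.} In a Nash equilibrium $(\varepsilon_A,\varepsilon_B)$, player $A$ does not gain by becoming greedy. Dividing the inequality of Lemma \ref{lem} by $T$, then taking the limit inferior and the expectation, gives
\[
\Pi_A(\varepsilon_A,\varepsilon_B)\ \ge\ \Pi_A(0,\varepsilon_B)\ \ge\ \beta\delta\,\mathbb E_{0,\varepsilon_B}[f]\ \ge\ 0.
\]
If $G_0$ is nondegenerate, then $\delta>0$ and the last inequality is strict by Proposition \ref{prop: frequency}. The same argument applies to $B$. \hfill\qedsymbol
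\medbreak
The proof also gives a margin. In equilibrium, a player whose opponent explores at rate $\varepsilon$ earns at least $\alpha(1-\gamma)\delta\varepsilon/K$ above the competitive payoff. Since one deviation works against every rate, the theorem extends to mixed equilibria by averaging over the opponent's rate.
\medbreak
Conjeaud also shows that the theorem is not vacuous. This fact was not needed above, and Appendix \ref{app: proofs} gives a short proof of it.

\begin{proposition}\label{prop: existence}
For every $G_0\in\mathcal G$, the profile $(0,0)$ is a strict and collusive Nash equilibrium of $G(G_0)$.
\end{proposition}

\section{Conclusion}\label{sec: conclusion}
I have derived collusion in equilibrium from an accounting identity for a single greedy algorithm. The argument does not describe long-run play, and so it does not give the exact payoffs that \cite{conjeaud} computes when only one player explores. In exchange, Lemma \ref{lem} assumes nothing about how the opponent chooses. In a nondegenerate game, a greedy Q-learning algorithm earns a supra-competitive payoff against any rival that plays the most cooperative action with positive lower frequency, whatever technology that rival uses.

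\appendix
\section*{Appendices}
\section{The two hypotheses cannot be dropped}\label{app: examples}
In each matrix below, the entry in row $i$ and column $j$ is $u(a_i,a_j)$. Both games belong to $\mathcal G$, and in both $(a_1,a_1)$ is the only strict Nash equilibrium and yields $0$.

\subsection{Nondegeneracy}
Consider the following game, which violates \eqref{eq: N}:
\[
\begin{pmatrix}0&0&0\\-3&1&2\\-3&1&2\end{pmatrix}.
\]
If $\varepsilon_B=1$, then $y_t$ is uniform and independent of $x_t$ and of the past. Every row has mean zero, so the payoffs of $A$ are bounded martingale differences, and their average tends to $0$ almost surely. Thus $\Pi_A(\varepsilon_A,1)=0$ for every $\varepsilon_A$, and likewise for $B$. The profile $(1,1)$ is a Nash equilibrium and is not collusive.

\subsection{Initial conditions}
Take $\alpha=1$ and $\gamma=0$, so that the value of an action that has been played is its latest payoff. Consider the nondegenerate game
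\[
\begin{pmatrix}0&2&3\\-4&1&1\\-4&-3&2\end{pmatrix},
\]
and replace every $I_a$ by $[\underline u,\overline u]=[-4,3]$. Define two nonempty open subsets of $[-4,3]^6$.
\begin{itemize}
\item In $V$, both players value $a_3$ above $1$ and their other actions below $1$. Greedy algorithms then play $(a_3,a_3)$ forever and earn $2$ each.
\item In $W$, one of the players values $a_3$ above $-3$ and the other actions below $-3$, while the opponent values $a_2$ above $1$ and the other actions below $1$. Greedy algorithms then play $a_3$ and $a_2$ forever, and earn $-3$ and $1$. Under the uniform distribution on $W$, each player expects $-1$.
\end{itemize}
Let $w\in[-4,3]$ be the common payoff at $(0,0)$ when initial conditions are uniform on $[-4,3]^6$. Set $\lambda=\frac23+\frac{w}{27}\in(0,1)$ and
\[
\mathcal Q=\tfrac1{10}\,\mathrm{Unif}\big([-4,3]^6\big)+\tfrac9{10}\big[\lambda\,\mathrm{Unif}(W)+(1-\lambda)\,\mathrm{Unif}(V)\big].
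\]
This distribution is symmetric and has full support. Under it, each player's payoff at $(0,0)$ is $\frac{w}{10}+\frac9{10}(2-3\lambda)=0$.
\medbreak
Suppose $B$ deviates to $\varepsilon_B>0$. Almost surely, $A$ always values $a_1$ strictly above $-4$. Each time $A$ plays an action $a\ne a_1$, it meets $a_1$ with conditional probability at least $\varepsilon_B/3$. In that case its value drops to $-4$ and it is never played again. So $A$ almost surely ends up playing only $a_1$, and $B$ earns at most $0$. By symmetry, $(0,0)$ is a Nash equilibrium, and it is not collusive.

\section{Omitted proof}\label{app: proofs}
\textbf{Proof of Proposition \ref{prop: existence}.} At $(0,0)$, Lemma \ref{lem} shows that each player's limit inferior of average payoffs is nonnegative on every path. It equals $2h>0$ on the set $U$ from the proof of Proposition \ref{prop: frequency}, and $\mathcal Q(U)>0$. So $(0,0)$ is collusive. As the players have interchangeable roles, it remains to show that $\Pi_B(0,\varepsilon_B)\le0$ for $\varepsilon_B>0$.
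\medbreak
Fix $a\ne a_1$, let $d=-u(a,a_1)>0$, and choose an integer $L$ with $L\beta d>\overline u$. Look only at the periods in which $A$ plays $a$, and group them into successive blocks of $L$. In such a period $q_t(a)=m_t\ge0$, so by \eqref{eq: greedy} the value of $a$ falls by at least $\beta d$ if $B$ plays $a_1$. In all other periods it does not move. If $B$ plays $a_1$ throughout a complete block, the value of $a$ therefore becomes negative. Since $q_t(a_1)\ge0$ for all $t$, the action $a$ is then never played again.
\medbreak
Given the past and the current action of $A$, player $B$ plays $a_1$ with probability at least $p=\varepsilon_B/K$. Hence, once a block has started, the conditional probability that another one ever starts is at most $1-p^L$. So $A$ plays $a$ more than $nL$ times with probability at most $(1-p^L)^n$, which tends to $0$. Almost surely, $A$ thus plays only $a_1$ from some period on. From then on $B$ earns $u(y_t,a_1)\le0$ in every period. \hfill\qedsymbol

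\begin{thebibliography}{99}
\bibitem{asker} Asker, J., Fershtman, C., and Pakes, A. Artificial intelligence, algorithm design, and pricing. \textit{AEA Papers and Proceedings 112} (2022), 452--456.
\bibitem{banchio} Banchio, M., and Mantegazza, G. Adaptive algorithms and collusion via coupling. arXiv:2202.05946 (2022).
\bibitem{calvano} Calvano, E., Calzolari, G., Denicol\`o, V., and Pastorello, S. Artificial intelligence, algorithmic pricing, and collusion. \textit{American Economic Review 110}, 10 (2020), 3267--3297.
\bibitem{carissimo} Carissimo, C., Falniowski, F., Rahimi, S., and Nax, H. Algorithmic collusion is algorithm orchestration. arXiv:2508.14766 (2025).
\bibitem{compte} Compte, O. Q-based equilibria. arXiv:2304.12647 (2023).
\bibitem{conjeaud} Conjeaud, I. Algorithmic collusion with endogenous exploration. arXiv:2312.02644 (2023). Results are numbered as in the revised version with this title.
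\bibitem{jehiel} Jehiel, P., and Samet, D. Learning to play games in extensive form by valuation. \textit{Journal of Economic Theory 124}, 2 (2005), 129--148.
\bibitem{sarin} Sarin, R., and Vahid, F. Payoff assessments without probabilities: A simple dynamic model of choice. \textit{Games and Economic Behavior 28}, 2 (1999), 294--309.
\bibitem{wan} Wan, Y., Naik, A., and Sutton, R. S. Learning and planning in average-reward Markov decision processes. In \textit{Proceedings of the 38th International Conference on Machine Learning} (2021).
\bibitem{xu} Xu, Z., and Zhao, W. Memoryless algorithmic collusion: Sure to fail, slow to fall. arXiv:2409.01147 (2024, revised 2026).
\end{thebibliography}
\end{document}
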